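\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\mathrm{Lip}}
\DeclareMathOperator{\dv}{div}

\title{Distribution learning via neural differential equations:\\
an elementary convergence proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The flow of an ordinary differential equation (ODE) turns a velocity field
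into a probability density, and maximizing the likelihood over a class $\cF$
of fields gives a density estimator. Marzouk, Ren, Wang and Zech bounded the
Hellinger error of this estimator by the approximation error of $\cF$ plus a
term determined by the $C^1$ metric entropy of $\cF$. Their proof combines
perturbation estimates for Jacobians with the bracketing theory of sieved
maximum likelihood. We give a short, self-contained proof of the full theorem,
including its exponential tail bound, with explicit constants.

The analytical part of the proof is Liouville's formula and one application of
Gr\"onwall's inequality. The statistical part splits a log-likelihood ratio
into four terms and bounds them using the inequalities of Markov and
Hoeffding. We also recover the rates for $C^k$ velocity fields and for neural
ODEs, with an explicit field in place of the Knothe--Rosenblatt construction.
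\end{abstract}

\section{Introduction}

Differential equations are now a common way to specify flexible families of
probability distributions \cite{Chen,FFJORD}. A velocity field $f$ on the cube
$D=[0,1]^d$ moves points according to
\begin{equation}\label{eq:ode}
 \frac{d}{dt}X^f(x,t)=f\big(X^f(x,t),t\big),\qquad X^f(x,0)=x,\qquad t\in[0,1].
\end{equation}
Pulling back a fixed reference density $\rho$ by the map $T^f=X^f(\cdot,1)$
gives a density $p_f$. Given independent observations $Z_1,\dots,Z_n$ with
unknown density $p_0$, one selects $\hat f$ from a class $\cF$ by maximum
likelihood and estimates $p_0$ by $p_{\hat f}$. If $\cF$ consists of neural
networks, the model is called a neural ODE.

The basic statistical guarantee for this procedure is due to Marzouk, Ren,
Wang and Zech \cite{MRWZ}. Their main theorem is an oracle inequality in
Hellinger distance for an arbitrary bounded class $\cF$, and their rates for
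particular classes are derived from it. The purpose of this paper is to prove
that theorem from first principles.

\subsection{Results and contributions}

Section~\ref{sec:general} contains the whole proof of
\cite[Theorem 2.2]{MRWZ}, in the slightly stronger form of
Theorem~\ref{thm:main}. (Numbers refer to the arXiv version of \cite{MRWZ}.)
The original proof shows that $f\mapsto T^f$ is Lipschitz in $C^1$, controls
the singular values of $\nabla T^f$, compares Jacobian determinants, and
passes to bracketing numbers for square roots of averaged densities. It then
invokes \cite[Theorem 10.13]{vdG}, whose proof has to be reopened to obtain
the tail bound. We need none of these steps.

Instead, we compare models throughout in the distance $\|\log(p/q)\|_\infty$.
By Liouville's formula, $\log p_f$ can be read off from a trajectory, so it
suffices to compare trajectories. The same distance makes the statistical
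problem elementary. Let $\hat p$ be the estimator, $p^*$ a competitor, and $q$
a point of a coarse net that is close to $\hat p$. With $P_n$ and $P_0$
denoting empirical and population means,
\begin{equation}\label{eq:idea}
 0\le P_n\log\frac{\hat p}{p^*}
 =P_n\log\frac{p_0}{p^*}+P_n\log\frac{q}{p_0}
 +P_0\log\frac{\hat p}{q}+(P_n-P_0)\log\frac{\hat p}{q}.
\end{equation}
Markov's inequality bounds the first two terms, and produces the negative
contribution $-h^2(q,p_0)$, where $h$ is the Hellinger distance. Because
$\hat p$ and $q$ both have mass one, the third term is at most a small
multiple of $h(q,p_0)$. Hoeffding's inequality along a chain of nets bounds
the fourth. What remains is a quadratic inequality for $h(q,p_0)$. In
particular, we use no empirical process theorem, no truncation of likelihood
ratios, and no slicing of the model into Hellinger shells.

Sections~\ref{sec:Ck} and~\ref{sec:NN} deduce the two applications,
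\cite[Theorems 3.2 and 4.8]{MRWZ}. Here a field transporting $p_0$ to $\rho$
is written down explicitly. It replaces the regularity theory of
Knothe--Rosenblatt maps, and it does not require $\rho$ to be a product
density.

\subsection{Related work}

The model, the hypotheses and the three convergence theorems come from
\cite{MRWZ}. Liouville's formula is the standard way to evaluate the
likelihood of a neural ODE \cite{Chen}. Ehrhardt, Gottschalk and Riedlinger
\cite{EGR} already use it for a statistical analysis, together with the
inequalities of Dudley and McDiarmid. They prove learnability in
Kullback--Leibler divergence, accounting for time discretization, with a
sample requirement that is exponential in the inverse accuracy. Stability of
the flow density under $C^1$ perturbations of the field is also studied in
\cite{MRZ}, and \cite{GPR} extends the learning theory to higher powers of the
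ReLU.

General Hellinger rates for sieved maximum likelihood are given in
\cite{WS,BM,vdG}. The two uses of Markov's inequality in \eqref{eq:idea},
through the $\chi^2$ divergence and the Hellinger affinity, are classical and
appear in the work of Wong and Shen \cite{WS}. Chaining goes back to
Kolmogorov and Dudley \cite{Dudley}. The recent sieve theorems of Kaji
\cite{Kaji} and of Tian and Shen \cite{TS} still rest on bracketing theory.
The latter compares the estimator with one approximating density, as we do,
and then applies the main inequality of \cite{WS}. Direct arguments with a
single, very fine net are familiar for Gaussian mixtures (see, e.g.,
\cite{SG}), but they do not give the entropy integral condition needed here.
Our contribution is to combine these classical devices through
\eqref{eq:idea}, which bypasses the general theory.

The field in Section~\ref{sec:Ck} is an instance of Moser's method
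\cite{Moser,DM}. This method was applied to neural ODEs in \cite{EGR}, using
Schauder estimates on smooth domains; see also \cite{GR}. On the cube we use
the classical device of integrating one coordinate at a time.
Section~\ref{sec:NN} follows known patterns: parameter counting \cite{SH},
local Taylor polynomials \cite{Yarotsky}, and exact multiplication by
ReLU$^2$ units \cite{LTY,BNPS}. The boundary cutoff is that of \cite{MRWZ}.

\section{General ODE-based estimators}\label{sec:general}

\subsection{Notation}

Put $D=[0,1]^d$ and $\Omega=D\times[0,1]$. The norm $\|f\|_{C^k}$ is the
largest supremum norm of a partial derivative, of order at most $k$, of a
component of $f$. The $W^{k,\infty}$ norm is defined in the same way. We write
$|\cdot|$ for the Euclidean norm and $|\cdot|_{\Lip}$ for the corresponding
Lipschitz constant, with the operator norm on matrices. Divergences are taken
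in the space variable. The metric entropy $H(\cF,C^1,\tau)$ is the logarithm
of the least number of closed $C^1(\Omega)$-balls of radius $\tau$ that cover
$\cF$.

For probability densities $p,q$ on $D$, let
\[
 h^2(p,q)=\int_D(\sqrt p-\sqrt q)^2=2-2\int_D\sqrt{pq},\qquad
 \chi^2(p,q)=\int_D\frac{(p-q)^2}{q}=\int_D\frac{p^2}{q}-1,
\]
where $q>0$ in the second definition. We will use
\begin{equation}\label{eq:hell}
 \|p-q\|_{L^1}\le 2h(p,q),\qquad h(p,q)\le\|\log(p/q)\|_\infty .
\end{equation}
The first bound is Cauchy--Schwarz. The second, for positive densities,
follows by integrating
$(\sqrt p-\sqrt q)^2\le\frac14\max(p,q)\log^2(p/q)$.

The sample $Z_1,\dots,Z_n$ is i.i.d.\ with density $p_0$ and has joint law
$P_0^n$. We write $P_0g=\int_D gp_0$ and $P_ng=\frac1n\sum_{i=1}^n g(Z_i)$.

\subsection{Density estimation with ODE flows}

The admissible fields are those with zero normal component on the faces of the
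cube:
\[
 \cV=\big\{f\in C^1(\Omega,\R^d):\ f_j(x,t)=0\text{ whenever }x_j\in\{0,1\}\big\}.
\]
Fix a positive continuous probability density $\rho$ on $D$.

\begin{lemma}\label{lem:flow}
For $f\in\cV$, the trajectories \eqref{eq:ode} stay in $D$, and $T^f$ is a
$C^1$ diffeomorphism of $D$. The pullback
$p_f=(\rho\circ T^f)\det\nabla T^f$ is a positive probability density, and
\begin{equation}\label{eq:liouville}
 \log p_f(x)=\log\rho\big(X^f(x,1)\big)+\int_0^1(\dv f)\big(X^f(x,t),t\big)\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Extend $f$ to a compactly supported $C^1$ field on $\R^{d+1}$. The flow of
such a field consists of $C^1$ diffeomorphisms of $\R^d$ and satisfies
Liouville's formula,
$\det\nabla T^f(x)=\exp\int_0^1(\dv f)(X^f(x,t),t)\,dt$; see
\cite[Chapter V, \S3]{Hartman}. On $\Omega$ we have
$|f_j(x,t)|\le\|f\|_{C^1}\min(x_j,1-x_j)$. So while a trajectory lies in the
open cube, $\log X_j^f$ and $\log(1-X_j^f)$ change at speed at most
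$\|f\|_{C^1}$. It therefore cannot reach the boundary, forwards or backwards
in time. Hence each $X^f(\cdot,t)$ maps the open cube onto itself, and thus
$D$ onto $D$. A change of variables gives $\int_D p_f=1$.
\end{proof}

An \emph{ODE-MLE} over $\cF\subseteq\cV$ is a measurable choice of
$\hat f\in\cF$ such that
\begin{equation}\label{eq:mle}
 \sum_{i=1}^n\log p_{\hat f}(Z_i)\ \ge\ \sup_{f\in\cF}\sum_{i=1}^n\log p_f(Z_i)-1 .
\end{equation}
This includes the exact maximizers considered in \cite{MRWZ}.

\subsection{Main convergence theorem}

\begin{assumption}\label{ass:dens}
The density $\rho$ is Lipschitz, and $\rho\ge\kappa>0$ and $p_0\le K$ on $D$.
\end{assumption}

\begin{assumption}\label{ass:F}
The class $\cF\subseteq\cV$ satisfies
$\|f\|_{C^1}+\sup_{t\in[0,1]}|\nabla_xf(\cdot,t)|_{\Lip}\le r$
for all $f\in\cF$.
\end{assumption}

Define the entropy integral and two constants by
\begin{gather*}
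 I(\cF,\delta)=\delta+\int_0^\delta H^{1/2}(\cF,C^1,\tau)\,d\tau,\\
 \Gamma=1+\sqrt{Ke^{dr}/\kappa},\qquad
 \Lambda=d+de^{dr}\big(dr+|\rho|_{\Lip}/\kappa\big).
\end{gather*}

\begin{theorem}[Convergence of ODE-MLEs]\label{thm:main}
Let Assumptions~\ref{ass:dens} and~\ref{ass:F} hold, and let $\hat f$ be an
ODE-MLE over $\cF$. Suppose that $n\ge1$ and $\delta_n>0$ satisfy
\begin{equation}\label{eq:crit}
 I(\cF,\delta_n)\le\sqrt n\,\delta_n^2 .
\end{equation}
Then, for every $f^*\in\cF$ and every $\delta\ge\delta_n$,
\begin{equation}\label{eq:tail}
 P_0^n\Big(h(p_{\hat f},p_0)>\Gamma h(p_{f^*},p_0)+24\Lambda\delta\Big)
 \le4e^{-n\delta^2},
\end{equation}
and
\begin{equation}\label{eq:risk}
 \E\,h^2(p_{\hat f},p_0)\le2\Gamma^2h^2(p_{f^*},p_0)
 +2(24\Lambda)^2\Big(\delta_n^2+\frac4n\Big).
\end{equation}
\end{theorem}

\begin{remark}[Comparison with the original statement]
Theorem 2.2 of \cite{MRWZ} assumes $\sqrt n\delta_n^2\ge C\Psi(\delta_n)$ for a
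majorant $\Psi\ge I(\cF,\cdot)$ with $\Psi(R)/R^2$ non-increasing. It
concludes that $h(p_{\hat f},p_0)\ge C[h(p_{f^*},p_0)+\delta]$ has probability
at most $Ce^{-n\delta^2/C}$, and that the risk is at most
$C'[h^2(p_{f^*},p_0)+\delta_n^2+1/n]$. Both conclusions follow from
Theorem~\ref{thm:main}, with $C=\max(\Gamma,25\Lambda)$ and $C'=8C^2$. As
required there, the constants depend only on $d,\kappa,K,r$ and
$|\rho|_{\Lip}$. The monotonicity condition on $\Psi$ is not needed.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection{An oracle inequality for maximum likelihood}

We use two elementary tail bounds. For $s>0$, functions $\psi\ge0$ and $g$,
and a number $b\ge\|g\|_\infty$,
\begin{align}
 P_0^n\big(P_n\log\psi>P_0\psi-1+s\big)&\le e^{-ns},\label{eq:markov}\\
 P_0^n\big((P_n-P_0)g>b\sqrt{2s}\,\big)&\le e^{-ns}.\label{eq:hoeffding}
\end{align}
The first is Markov's inequality for $\prod_i\psi(Z_i)$, whose mean is
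$(P_0\psi)^n\le e^{n(P_0\psi-1)}$. The second is Hoeffding's inequality
\cite{Hoeffding}.

Let $\cP$ be a class of positive probability densities on $D$, with the
distance $\|\log(p/q)\|_\infty$. A \emph{$\tau$-net} is a subset of $\cP$ that
comes within $\tau$ of every member of $\cP$. Let $H_\cP(\tau)$ be the
logarithm of the least cardinality of a $\tau$-net.

\begin{theorem}\label{thm:stat}
Let $p_0$ be any density, let $p^*\in\cP$, and suppose that $\eps>0$ satisfies
\begin{equation}\label{eq:critP}
 \eps+\int_0^\eps H_\cP^{1/2}(\tau)\,d\tau\le\sqrt n\,\eps^2 .
\end{equation}
Then, with probability at least $1-4e^{-n\eps^2}$, every $p\in\cP$ with
$P_n\log(p/p^*)\ge-1/n$ satisfies
\[
 h(p,p_0)\le\chi(p_0,p^*)+12\eps .
\]
\end{theorem}

\begin{proof}
Write $\chi=\chi(p_0,p^*)$. Since $h\le\sqrt2$, we may assume that
$\chi<\infty$ and $\eps\le1/2$. For $j\ge0$, put $\eps_j=2^{-j}\eps$ and
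$H_j=H_\cP(\eps_j)$. As $H_\cP$ is non-increasing, \eqref{eq:critP} shows that
every $H_j$ is finite, that $H_0\le n\eps^2$, and that $n\eps^2\ge1$. Fix
$\eps_j$-nets $\cN_j$ of cardinality $e^{H_j}$. For $j\ge1$, give each
$q\in\cN_j$ a parent $\pi_jq\in\cN_{j-1}$ within distance $\eps_{j-1}$.

\medskip\noindent\textbf{Step 1: The good event.}
Set $b_j=\eps_{j-1}\sqrt{2(H_j/n+j\eps^2)}$, and consider the inequalities
\begin{align}
 P_n\log(p_0/p^*)&\le\chi^2+\eps^2,\label{eq:a}\\
 P_n\log(q/p_0)&\le-h^2(q,p_0)+4\eps^2&&\text{for all }q\in\cN_0,\label{eq:b}\\
 (P_n-P_0)\log(q/\pi_jq)&\le b_j&&\text{for all }j\ge1,\ q\in\cN_j.\label{eq:c}
\end{align}
They make sense because $p_0(Z_i)>0$ almost surely. By \eqref{eq:markov} with
$\psi=p_0/p^*$ and $s=\eps^2$, inequality \eqref{eq:a} fails with probability
at most $e^{-n\eps^2}$. By \eqref{eq:markov} with $\psi=\sqrt{q/p_0}$ and
$s=2\eps^2$, inequality \eqref{eq:b} fails for some $q$ with probability at
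most $e^{H_0-2n\eps^2}\le e^{-n\eps^2}$. By \eqref{eq:hoeffding}, inequality
\eqref{eq:c} fails for some $j$ and $q$ with probability at most
$\sum_{j\ge1}e^{-jn\eps^2}\le2e^{-n\eps^2}$. From now on we assume that all
three hold.

\medskip\noindent\textbf{Step 2: Moving to the coarsest net.}
Since $\eps_{j-1}=4(\eps_j-\eps_{j+1})$ and
$\sum_{j\ge1}j\eps_{j-1}=4\eps$, condition \eqref{eq:critP} gives
\[
 \sum_{j\ge1}b_j\le\sqrt2\,\Big(\frac4{\sqrt n}\int_0^\eps
 H_\cP^{1/2}(\tau)\,d\tau+4\eps^2\Big)\le12\eps^2 .
\]
Given $p\in\cP$, choose $J$ with $\eps_J\le\eps^2$ and a point $q_J\in\cN_J$
within $\eps_J$ of $p$. Follow the parents $q_{j-1}=\pi_jq_j$ down to
$q:=q_0\in\cN_0$, and put
\[
 g=\log\frac pq=\log\frac p{q_J}+\sum_{j=1}^J\log\frac{q_j}{q_{j-1}} .
\]
Summing over the terms on the right, we get
\begin{equation}\label{eq:chain}
 \|g\|_\infty\le\sum_{j=0}^J\eps_j\le2\eps,\qquad
 (P_n-P_0)g\le2\eps_J+\sum_{j=1}^Jb_j\le14\eps^2 .
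\end{equation}
Now $\int q(e^g-1)=\int p-\int q=0$, and $|e^g-1|\le2|g|\le4\eps$ because
$|g|\le1$. Hence, by \eqref{eq:hell},
\begin{equation}\label{eq:drift}
 P_0g\le\int_D p_0(e^g-1)=\int_D(p_0-q)(e^g-1)\le8\eps\,h(q,p_0).
\end{equation}

\medskip\noindent\textbf{Step 3: A quadratic inequality.}
Suppose that $P_n\log(p/p^*)\ge-1/n$, and write $a=h(q,p_0)$. By
\eqref{eq:a}, \eqref{eq:b}, \eqref{eq:drift} and \eqref{eq:chain},
\begin{align*}
 -\eps^2\le P_n\log\frac p{p^*}
 &=P_n\log\frac{p_0}{p^*}+P_n\log\frac q{p_0}+P_0g+(P_n-P_0)g\\
 &\le(\chi^2+\eps^2)+(-a^2+4\eps^2)+8\eps a+14\eps^2 .
\end{align*}
Thus $(a-4\eps)^2\le\chi^2+36\eps^2$, and so $a\le\chi+10\eps$. Finally,
$h(p,q)\le\|g\|_\infty\le2\eps$ by \eqref{eq:hell}, and the triangle
inequality finishes the proof.
\end{proof}

\subsubsection{Stability of the log-density}

\begin{lemma}\label{lem:lip}
Under Assumptions~\ref{ass:dens} and~\ref{ass:F}, all $f,\tilde f\in\cF$
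satisfy
\[
 p_f\ge\kappa e^{-dr},\qquad
 \|\log(p_f/p_{\tilde f})\|_\infty\le\Lambda\|f-\tilde f\|_{C^1}.
\]
\end{lemma}

\begin{proof}
The lower bound follows from \eqref{eq:liouville} and $|\dv f|\le dr$. For the
second claim, fix $x\in D$, and put $\eta=\|f-\tilde f\|_{C^1}$ and
$\Delta(t)=|X^f(x,t)-X^{\tilde f}(x,t)|$. Both $f$ and $\dv f$ are
$dr$-Lipschitz in space, and both $|f-\tilde f|$ and $|\dv(f-\tilde f)|$ are at
most $d\eta$. In particular, $\Delta(t)\le d\eta+dr\int_0^t\Delta(s)\,ds$, so
$\Delta\le de^{dr}\eta$ by Gr\"onwall's inequality. Since $\log\rho$ has
Lipschitz constant at most $|\rho|_{\Lip}/\kappa$, formula
\eqref{eq:liouville} gives
\[
 |\log p_f(x)-\log p_{\tilde f}(x)|
 \le\frac{|\rho|_{\Lip}}{\kappa}\Delta(1)
 +\int_0^1\big(dr\,\Delta(t)+d\eta\big)\,dt\le\Lambda\eta .\qedhere
\]
\end{proof}

\subsubsection{Conclusion of the proof}

Let $\cP=\{p_f:f\in\cF\}$ and $p^*=p_{f^*}$. Cover $\cF$ by $C^1$-balls of
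radius $\tau$, and pick one member of $\cF$ from each ball that meets $\cF$.
By Lemma~\ref{lem:lip}, the corresponding densities form a $2\Lambda\tau$-net,
so $H_\cP(2\Lambda\tau)\le H(\cF,C^1,\tau)$.

The ratio $I(\cF,\delta)/\delta$ is non-increasing, since it is the average of
a non-increasing function over $(0,\delta)$. Therefore \eqref{eq:crit} holds
with any $\delta\ge\delta_n$ in place of $\delta_n$. For $\eps=2\Lambda\delta$
we obtain, as $\Lambda\ge1$,
\[
 \eps+\int_0^\eps H_\cP^{1/2}(\tau)\,d\tau\le2\Lambda I(\cF,\delta)
 \le2\Lambda\sqrt n\,\delta^2\le\sqrt n\,\eps^2 .
\]
Moreover, $p_0/p^*\le Ke^{dr}/\kappa$ by Lemma~\ref{lem:lip}, whence
\[
 \chi^2(p_0,p^*)=\int_D\big(\sqrt{p_0}-\sqrt{p^*}\big)^2
 \big(1+\sqrt{p_0/p^*}\big)^2\le\Gamma^2h^2(p^*,p_0).
\]
By \eqref{eq:mle}, Theorem~\ref{thm:stat} applies to $p=p_{\hat f}$, and it
gives \eqref{eq:tail}.

For the risk bound, let
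$Y=\big(h(p_{\hat f},p_0)-\Gamma h(p^*,p_0)\big)_+/(24\Lambda)$. Then
\eqref{eq:tail} yields
$\E Y^2\le\delta_n^2+\int_{\delta_n^2}^\infty4e^{-ns}\,ds\le\delta_n^2+4/n$,
and \eqref{eq:risk} follows. \qed

\section{Rates for $C^k$ velocity fields}\label{sec:Ck}

For an integer $k\ge1$ and constants $L_1,L_2>0$, let $\cM(k,L_1,L_2)$ be the
set of probability densities $p\in C^k(D)$ with $\|p\|_{C^k}\le L_1$ and
$p\ge L_2$.

\begin{assumption}\label{ass:rho}
The reference density $\rho$ belongs to $C^k(D)$, and $\rho\ge\kappa>0$.
\end{assumption}

This assumption and $p_0\in\cM(k,L_1,L_2)$ together imply
Assumption~\ref{ass:dens}. In the rest of the paper, constants depend only on
$d,k,L_1,L_2$ and $\rho$ unless stated otherwise, and $C$ may change from line
to line. For $u:\Omega\to\R^d$, define the field $\omega u$ by
\[
 (\omega u)_j(x,t)=x_j(1-x_j)\,u_j(x,t).
\]
If $u$ is $C^1$, then $\omega u\in\cV$.

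\begin{lemma}\label{lem:field}
Under Assumption~\ref{ass:rho}, for every $p_0\in\cM(k,L_1,L_2)$ there is
$u\in C^k(\Omega,\R^d)$ with $\|u\|_{C^k}\le C$ and $p_{\omega u}=p_0$.
\end{lemma}

Let $\cF(r)=\{f\in\cV\cap C^k(\Omega,\R^d):\|f\|_{C^k}\le r\}$.

\begin{theorem}\label{thm:Ck}
Let $k>(d+3)/2$, and let Assumption~\ref{ass:rho} hold. There are constants
$r$ and $C$ such that, for all $n\ge1$ and $p_0\in\cM(k,L_1,L_2)$, every
ODE-MLE over $\cF(r)$ satisfies
\[
 \E\,h^2(p_{\hat f},p_0)\le Cn^{-\frac{2(k-1)}{2(k-1)+d+1}} .
\]
\end{theorem}

Both results are proved in Appendix~\ref{app:Ck}. Theorem~\ref{thm:Ck} implies
\cite[Theorem 3.2]{MRWZ}, which has $k-1-\gamma$ in place of $k-1$, with
$\gamma>0$.

\section{Neural ODEs}\label{sec:NN}

Let $\sigma(s)=\max(s,0)^2$, applied coordinatewise. The class $\Phi(L,W,S,B)$
consists of the maps
\[
 A_L\circ\sigma\circ A_{L-1}\circ\dots\circ\sigma\circ A_1:\ \Omega\to\R^d,
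\]
where the $A_l$ are affine, the hidden layers have width $W$, at most $S$
weights and biases are nonzero, and all of them lie in $[-B,B]$. As in
\cite[Appendix C]{MRWZ}, no activation is applied to the input. The
corresponding class of velocity fields is
\[
 \cF_{\rm NN}(L,W,S,B,r)=\big\{\omega v:\ v\in\Phi(L,W,S,B),\
 \|\omega v\|_{W^{2,\infty}}\le r\big\}.
\]
It lies in $\cV$, and it satisfies Assumption~\ref{ass:F} with $r$ replaced by
a multiple of $r$ that depends only on $d$. The next two lemmas are proved in
Appendix~\ref{app:NN}.

\subsection{Metric entropy}

\begin{lemma}\label{lem:entropy}
There is $C=C(d,L)$ such that, for all integers $N\ge2$ and all $0<\tau\le1$,
\[
 H\big(\Phi(L,N,N,N),C^1,\tau\big)\le CN\log(N/\tau).
\]
\end{lemma}

\subsection{Approximation}

\begin{lemma}\label{lem:approx}
Let $k\ge2$ and $M>0$. There are integers $L=L(d,k)$ and $C=C(d,k,M)\ge2$ with
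the following property. For every $u\in C^k(\Omega,\R^d)$ with
$\|u\|_{C^k}\le M$ and every integer $m\ge1$, there is $v\in\Phi(L,N,N,N)$,
where $N=Cm^{d+1}$, such that
\[
 \|u-v\|_{C^1}\le Cm^{1-k},\qquad\|u-v\|_{W^{2,\infty}}\le C .
\]
\end{lemma}

\subsection{Convergence rate}

\begin{theorem}\label{thm:NN}
Let $k\ge1$, and let Assumption~\ref{ass:rho} hold. There are constants
$L,r,C$ and integers $N=N_n\le Cn^{(d+1)/(d+1+2(k-1))}$ such that, for all
$n\ge2$ and $p_0\in\cM(k,L_1,L_2)$, every ODE-MLE over
$\cF_{\rm NN}(L,N,N,N,r)$ satisfies
\[
 \E\,h^2(p_{\hat f},p_0)\le Cn^{-\frac{2(k-1)}{d+1+2(k-1)}}\log n .
\]
\end{theorem}

\begin{proof}
For $k=1$ the claim follows from $h^2\le2$, so let $k\ge2$. Put
$m=\lceil n^{1/(d+1+2(k-1))}\rceil$. Take $u$ from Lemma~\ref{lem:field}, and
$L,N,v$ from Lemma~\ref{lem:approx}.

\medskip\noindent\textbf{Step 1: Bias.}
Choose the constant $r$ so large that $\omega u$ and $f^*=\omega v$ both have
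$W^{2,\infty}$ norm at most $r$. Then $f^*$ belongs to
$\cF:=\cF_{\rm NN}(L,N,N,N,r)$. By \eqref{eq:hell} and Lemma~\ref{lem:lip},
applied to the class $\{\omega u,\omega v\}$,
\[
 h(p_{f^*},p_0)\le C\|\omega v-\omega u\|_{C^1}\le Cm^{1-k}.
\]

\medskip\noindent\textbf{Step 2: Entropy.}
Multiplication by $\omega$ has norm at most $2$ on $C^1$, so
Lemma~\ref{lem:entropy} gives $H(\cF,C^1,\tau)\le CN\log(N/\tau)$ for
$\tau\le1$. For $n^{-1/2}\le\delta\le1$, Cauchy--Schwarz and $N\le Cn$ yield
\[
 I(\cF,\delta)\le\delta+C\delta\sqrt{N\log(eN/\delta)}
 \le C_1\delta\sqrt{N\log n},
\]
with a constant $C_1\ge1$. Set $\delta_n=C_1\sqrt{N\log n/n}\ge n^{-1/2}$. If
$\delta_n\le1$, then \eqref{eq:crit} holds and Theorem~\ref{thm:main} applies.
Otherwise $h^2\le2\delta_n^2$. In both cases
\[
 \E\,h^2(p_{\hat f},p_0)\le C\Big(m^{-2(k-1)}+\frac{m^{d+1}\log n}{n}\Big),
\]
which is the stated bound for our choice of $m$.
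\end{proof}

\section{Discussion}

Theorem~\ref{thm:stat} asks for more than the bracketing theorems of
\cite{WS,vdG}, because it measures entropy in the supremum norm of the
log-densities. It does not replace those theorems in general. For ODE models,
however, Lemma~\ref{lem:lip} shows that the hypotheses of \cite{MRWZ} already
supply this stronger control, so nothing is lost.

The ODE enters the proof of Theorem~\ref{thm:main} only through
Lemmas~\ref{lem:flow} and~\ref{lem:lip}. The same proof therefore covers any
model with bounded ratio $p_0/p^*$ whose log-densities depend on the parameter
in a uniformly Lipschitz way. The rates in Theorems~\ref{thm:Ck}
and~\ref{thm:NN} still involve smoothness $k-1$ and dimension $d+1$, as in
\cite{MRWZ}. We have not addressed the gap to the minimax rate
$n^{-2k/(2k+d)}$.

\appendix

\section{Proofs for Section~\ref{sec:Ck}}\label{app:Ck}

\begin{proof}[Proof of Lemma~\ref{lem:field}]
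Let $g_j(x_1,\dots,x_j)$ be the integral of $p_0-\rho$ over the last $d-j$
variables, so that $g_d=p_0-\rho$ and $g_0=0$. Write
$x_{<j}=(x_1,\dots,x_{j-1})$, and define
\[
 w_j(x)=(1-x_j)\int_0^{x_j}g_j(x_{<j},s)\,ds-x_j\int_{x_j}^1g_j(x_{<j},s)\,ds .
\]
Then $\partial_jw_j=g_j-g_{j-1}$, and hence $\dv w=p_0-\rho$. Rescaling both
integrals to $[0,1]$ shows that $w=\omega v$, where
\[
 v_j(x)=\int_0^1\Big[g_j(x_{<j},sx_j)-g_j\big(x_{<j},s+(1-s)x_j\big)\Big]\,ds .
\]
Differentiating under the integral gives
$\|v\|_{C^k}\le2\|p_0-\rho\|_{C^k}$.

Put $\mu(x,t)=(1-t)p_0(x)+t\rho(x)$, and let $u=v/\mu$. Since
$\mu\ge\min(L_2,\kappa)$, we have $\|u\|_{C^k}\le C$. The field
$f=\omega u=w/\mu$ satisfies $\partial_t\mu+\dv(\mu f)=0$, and therefore
\[
 \frac d{dt}\log\mu\big(X^f(x,t),t\big)=-(\dv f)\big(X^f(x,t),t\big).
\]
Integrating over $[0,1]$ and comparing with \eqref{eq:liouville} gives
$p_f=p_0$.
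\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Ck}]
Choose $r$ so that $\cF(r)$ contains the field $f^*=\omega u$ of
Lemma~\ref{lem:field} for every $p_0\in\cM(k,L_1,L_2)$. The approximation
error then vanishes. Since $k\ge2$, Assumption~\ref{ass:F} holds with a
multiple of $r$.

We use the Kolmogorov--Tikhomirov bound \cite{KT}: for an integer $l\ge1$, the
ball of radius $r$ in $C^l([0,1]^{d+1})$ has supremum-norm entropy at most
$C(d,l,r)\,\tau^{-(d+1)/l}$ at scale $\tau>0$. Apply it with $l=k-1$ to each
component of $f\in\cF(r)$ and to each of its first partial derivatives. Fields
for which all these functions fall into the same covering balls are within
$2\tau$ of each other in $C^1$. Thus $H(\cF(r),C^1,\tau)\le C\tau^{-2a}$ with
$a=(d+1)/(2(k-1))<1$, and so $I(\cF(r),\delta)\le C(\delta+\delta^{1-a})$.
Condition \eqref{eq:crit} holds for $\delta_n=C_1n^{-1/(2+2a)}$ when $C_1$ is
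large enough. Since $1/(1+a)=2(k-1)/(2(k-1)+d+1)$, the claim follows from
\eqref{eq:risk}.
\end{proof}

\section{Proofs for Section~\ref{sec:NN}}\label{app:NN}

\begin{proof}[Proof of Lemma~\ref{lem:entropy}]
Write $v_\theta$ for the network with parameter vector $\theta\in[-N,N]^P$,
where $P\le CN^2$. For a $C^1$ function $z(\theta,y)$ on
$[-N,N]^P\times\Omega$, let $[z]$ be the least $a$ such that $z$ and all its
first partial derivatives are bounded by $a$ and are $a$-Lipschitz for the
$\ell^1$ distance. This is a norm, and each coordinate function has norm at
most $N$. The product and chain rules give
\[
 [z\tilde z]\le4[z][\tilde z],\qquad[\sigma(z)]\le4[z]^2 .
\]
Each affine layer sums at most $N+d+1$ products and a bias. By induction over
the $L$ layers, every component of $v_\theta(y)$ therefore has norm at most
$N^c$, for some $c=c(d,L)$. In particular,
\[
 \|v_\theta-v_{\tilde\theta}\|_{C^1}\le N^c\|\theta-\tilde\theta\|_1 .
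\]
Suppose that $\theta$ has at most $N$ nonzero entries, and round each of them
towards zero to a multiple of $\tau N^{-c-1}$. This moves $v_\theta$ by at
most $\tau$ in $C^1$. A rounded vector is described by $N$ pairs consisting of
a position and a value, so there are at most $(3PN^{c+2}/\tau)^N$ of them.
Taking logarithms proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
\textbf{Step 1: Local polynomials.}
The function $\zeta(s)=2\sigma(s)-4\sigma(s-\frac12)+2\sigma(s-1)$ equals $0$
for $s\le0$ and $1$ for $s\ge1$, and it has a Lipschitz derivative. Hence
$\beta(s)=\zeta(s+1)-\zeta(s)$ is supported in $[-1,1]$. By telescoping, the
functions
\[
 \phi_\nu(y)=\prod_{i=1}^{d+1}\beta(my_i-\nu_i),\qquad\nu\in\{0,\dots,m\}^{d+1},
\]
sum to one on $\Omega$. Each point lies in at most $3^{d+1}$ of their
supports, and their derivatives of order $l\le2$ are bounded by $Cm^l$.

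Let $Q_\nu$ be the Taylor polynomial of $u$ of degree $k-1$ at $\nu/m$, and
put $v=\sum_\nu\phi_\nu Q_\nu$. On the support of $\phi_\nu$, the derivatives
of $u-Q_\nu$ of order $l\le2$ are bounded by $Cm^{l-k}$. Applying the Leibniz
rule to $u-v=\sum_\nu\phi_\nu(u-Q_\nu)$ gives
$\|u-v\|_{W^{l,\infty}}\le Cm^{l-k}$ for $l=1,2$. As $k\ge2$, these are the
required bounds.

\medskip\noindent\textbf{Step 2: Realization as a network.}
Each component of $v$ is a linear combination, with coefficients bounded by
$C$, of at most $Cm^{d+1}$ products $\phi_\nu(y)y^\alpha$ with $|\alpha|<k$.
Pad each product with factors equal to $1$ until it has exactly $2^\ell$
factors, where $\ell=\lceil\log_2(d+k)\rceil$. We use the identity
\[
 4ab=\sigma(a+b)+\sigma(-a-b)-\sigma(a-b)-\sigma(b-a).
\]
Each factor is one of $\beta(my_i-\nu_i)$, $y_i=y_i\cdot1$ and $1=\sigma(1)$.
It is therefore a fixed linear combination of at most six units of the first
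hidden layer, with parameters bounded by $Cm$. By the same identity, $\ell$
further hidden layers with fixed weights multiply the factors in pairs. Each
product thus uses a bounded number of units and of nonzero parameters. Placing
these networks side by side, and forming the linear combination in the output
layer, realizes $v$ with $L=\ell+2$, with $W,S\le Cm^{d+1}$, and with
$B\le Cm$.
\end{proof}

\end{document}
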